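\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{\textbf{A formula for continuous Cauchy transforms, and universal approximation in backward shift invariant spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every subset $E$ of the unit circle of positive measure we write down a function which lives on $E$ and has a non-zero Cauchy transform in the disk algebra. It is a limit of quotients of determinants in the Fourier coefficients of $1_E$. This solves a problem of Limani and Malman. The construction rests on a pointwise identity for families of Hankel operators, and it gives more than the existence theorems known from duality. Every integrable function acquires a continuous Cauchy transform after division by a Blaschke product, which sharpens Axler's factorization theorem, and also after a change of its argument on a small set. For each $F \in H^2$ we construct a family of disk algebra functions, depending on $F$ alone, which converges to $F$ in every de Branges-Rovnyak space containing $F$, and even in every reflexive space containing $F$ on which the backward shift is polynomially bounded. This makes the density theorems of Aleksandrov and of Aleman and Malman constructive, and extends them to Banach spaces and to infinite multiplicity.
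\end{abstract}

\section{Introduction}

Let $\T$ be the unit circle with normalized Lebesgue measure $m$, and let $\A$ be the algebra of functions analytic in the unit disk $\D$ and continuous on its closure. The \textit{Cauchy transform} of $f \in L^1 = L^1(\T)$ is
\[ C_f(z) = \int_\T \frac{f(\zeta)}{1-z\conj{\zeta}}\, dm(\zeta) = \sum_{k \geq 0} \widehat{f}(k) z^k, \quad z \in \D. \]
It can be unbounded even if $f$ is continuous. This article is about the following question: how does one write down a non-zero bounded function $u$ for which $C_{uf}$ belongs to $\A$?

The basic case is that of the indicator function $f = 1_E$ of a closed set of positive measure. Khrushchev \cite{Kh} proved that every such set carries a non-zero function $h$ with $C_h \in \A$. He also proved that $C_h$ can be made smooth up to the boundary if $E$ is a Beurling-Carleson set, meaning that its complementary arcs $A_k$ satisfy $\sum_k |A_k|\log(1/|A_k|) < \infty$. Both proofs are by duality and exhibit no function. Limani and Malman \cite{LM} found formulas in the second case. They use a bounded analytic function which decays on $\T \setminus E$ faster than the distance to $E$, and such a function exists only for Beurling-Carleson sets. They left open the problem of finding a formula for a general closed set.

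Approximation theory has an existence theorem of the same kind. Aleksandrov \cite{Al81} showed that $\A \cap K_\theta$ is dense in the model space $K_\theta = H^2 \ominus \theta H^2$ for every inner function $\theta$. Aleman and Malman extended this to the de Branges-Rovnyak spaces $\hb$ in \cite{AM17}, and in \cite{AM19} to Hilbert spaces of $\mathbb{C}^n$-valued functions with a normalized kernel and a contractive backward shift. These proofs are again by duality, and the lack of a constructive one is pointed out in \cite{LMmodel}. Constructions are known under additional assumptions, for instance when $b$ is non-extreme \cite{EFKMR} or when the singular measure of $\theta$ lives on Beurling-Carleson sets \cite{LMmodel}. The usual summation methods do not help. Dilations and Fej\'er means may leave the space, and they may diverge when they stay in it \cite{EFKMR, MPR}.

We solve both problems with one formula. We split $f$ into trigonometric polynomials $f_n$, choose weights $t_n$ with $\sum t_n^{-2} < \infty$, and put
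\begin{equation} \label{introformula}
u = \lim_{N \to \infty} \Big( I + \sum_{n \leq N} t_n^2\, \Gamma_{f_n}^* \Gamma_{f_n} \Big)^{-1} 1,
\end{equation}
where $\Gamma_g$ is the Hankel operator $v \mapsto C_{vg}$ on $\conj{H^2}$. In Section \ref{multsec} we show that the function $|u|^2 + \sum_n t_n^2 |C_{uf_n}|^2$ is constant on $\T$. Hence the series of polynomials $\sum_n C_{uf_n}$ converges uniformly. In Section \ref{formulasec} we deduce the formula asked for in \cite{LM}, for every measurable set (Theorem \ref{formula}). With a different splitting, the construction attains any prescribed modulus of continuity on the sets for which this is possible (Theorem \ref{modulus}).

Section \ref{modsec} shows that continuity of $C_h$ puts no restriction on $|h|$. In Theorem \ref{blaschke} we prove that \textit{for each $f \in L^1$ and $\lambda > 0$ there is a Blaschke product $B$, with zeros $a_k$, such that}
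\[ C_{\conj{B}f} \in \A, \qquad \|C_{\conj{B}f}\|_\infty \leq \lambda, \qquad \sum_k (1-|a_k|) \leq \frac{\|f\|_1}{2\lambda}. \]
The estimate is sharp up to the constant. The closest earlier results are the factorization theorems of Axler \cite{Ax} and Wolff \cite{Wo}, which concern bounded $f$ and lead to Cauchy transforms of vanishing mean oscillation. In Theorem \ref{correction} we prove that one can also make $C_f$ continuous by changing the argument of $f$ on a set of arbitrarily small measure.

The approximation theorem is in Section \ref{densitysec}. To each $F = C_f$ we associate, by \eqref{introformula}, a family of functions $F_t \in \A$. We prove in Theorem \ref{density} that \textit{this one family converges to $F$ in every reflexive Banach space of analytic functions which contains $F$ and on which the backward shift is polynomially bounded}. In particular, a function in $\hb$ can be approximated without knowing $b$. No linear method can do this. For bounded $F$ the approximation is possible without increasing the supremum norm. The functions may also take values in an infinite dimensional Hilbert space, which covers a case left open in \cite{AM19}.

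We remark that duality, combined with Vinogradov's extension of Carleson's theorem, gives in $K_\theta$ even the density of functions with uniformly convergent Taylor series \cite{LMabs}. We do not obtain a formula for such functions.

\section{Construction of a co-analytic multiplier} \label{multsec}

Let $P_+$ be the orthogonal projection of $L^2$ onto $H^2$, and let $\conj{H^2}$ be the closed span of $1, \conj{\zeta}, \conj{\zeta}^2, \ldots$ in $L^2$. Standard facts on Hardy spaces can be found in \cite{Ga}. For $g \in L^\infty$ we define
\[ \Gamma_g : \conj{H^2} \to H^2, \qquad \Gamma_g v = C_{vg} = P_+(vg). \]
Its matrix in the bases $\{\conj{\zeta}^k\}_{k \geq 0}$ and $\{\zeta^j\}_{j \geq 0}$ is $(\widehat{g}(j+k))_{j,k}$, and
\begin{equation} \label{hankel}
\Gamma_g(wv) = P_+(w\,\Gamma_g v), \quad w \in \conj{H^\infty}.
\end{equation}
In this section and in Proposition \ref{general}, the symbols $f, f_n, g_n$ and their Cauchy transforms may take values in a separable Hilbert space $Y$, whose norm is also denoted by $|\cdot|$. The multipliers $u, v, w$ are always scalar.

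\begin{lemma} \label{main}
Let $\{g_n\}_{n \geq 1}$ be bounded measurable functions on $\T$. For $N \geq 0$ put
\[ \tau_N = \int_\T \log\Big( 1 + \sum_{n > N} |g_n|^2 \Big) dm, \qquad u_N = \Big( I + \sum_{n \leq N} \Gamma_{g_n}^*\Gamma_{g_n} \Big)^{-1} 1, \]
so that $u_0 = 1$, and assume that $\tau_0 < \infty$. Then $u_N$ converges in $L^2$ to a function $u \in \conj{H^\infty}$, and
\begin{equation} \label{rate} \|u - u_N\|_2^2 \leq \tau_N, \quad N \geq 0. \end{equation}
The numbers $\kappa = \int u \, dm$ and $\kappa_N = \int u_N \, dm$ satisfy $e^{-\tau_0} \leq \kappa \leq \kappa_N \leq 1$, and
\begin{equation} \label{identity}
|u|^2 + \sum_{n \geq 1} |C_{ug_n}|^2 = \kappa \quad \text{almost everywhere on } \T.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Gamma_n = \Gamma_{g_n}$. The set $\mathcal{D}$ of $v \in \conj{H^2}$ with $\sum_n \|\Gamma_n v\|_2^2 < \infty$ is a Hilbert space under the inner product
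\[ [v,w] = \ip{v}{w} + \sum_{n \geq 1} \ip{\Gamma_n v}{\Gamma_n w}. \]
Let $[\cdot,\cdot]_N$ be the inner product on $\conj{H^2}$ obtained by summing only over $n \leq N$. Then $[v,u_N]_N = \ip{v}{1}$ for all $v \in \conj{H^2}$. Let $u \in \mathcal{D}$ be the vector for which $[v,u] = \ip{v}{1}$ for all $v \in \mathcal{D}$. The numbers $\kappa = [u,u]$ and $\kappa_N = [u_N,u_N]_N > 0$ are the squared norms of the functional $v \mapsto \ip{v}{1}$ in the respective spaces, so $\kappa \leq \kappa_N \leq 1$.

Let $k \geq 1$. By \eqref{hankel} we have $\conj{\zeta}^k u \in \mathcal{D}$ and
\[ 0 = \ip{\conj{\zeta}^k u}{1} = [\conj{\zeta}^k u, u] = \int_\T \conj{\zeta}^k \Big( |u|^2 + \sum_n |\Gamma_n u|^2 \Big) dm. \]
The real integrable function in parentheses is therefore constant. Its mean is $[u,u] = \kappa$, which proves \eqref{identity}.

Let $W$ be the outer function with $|W|^{-2} = 1 + \sum_{n > N}|g_n|^2$ on $\T$ and $W(0) = e^{-\tau_N/2}$, and put $v = \conj{W}u_N$. For $n \leq N$ we have $\|\Gamma_n v\|_2 \leq \|\Gamma_n u_N\|_2$ by \eqref{hankel}, while
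\[ \|v\|_2^2 + \sum_{n > N} \|\Gamma_n v\|_2^2 \leq \int_\T |v|^2 \Big( 1 + \sum_{n > N} |g_n|^2 \Big) dm = \|u_N\|_2^2. \]
Thus $v \in \mathcal{D}$ and $[v,v] \leq \kappa_N$. Since $[v,u] = \ip{v}{1} = W(0)\kappa_N$, the Cauchy-Schwarz inequality gives $\kappa \geq e^{-\tau_N}\kappa_N$. For $N = 0$ this is the lower bound for $\kappa$. In general it yields
\[ \|u-u_N\|_2^2 \leq [u-u_N,u-u_N]_N = [u,u]_N - 2\kappa + \kappa_N \leq \kappa_N - \kappa \leq \tau_N. \]
Finally, $\tau_N \to 0$ by dominated convergence.
\end{proof}

We call $u$ the \textit{multiplier associated with} $\{g_n\}_n$. Since $\conj{u}$ is a non-zero function in $H^\infty$ and $\kappa \leq 1$, we have $0 < |u| \leq 1$ almost everywhere.

The orthogonality argument for \eqref{identity} is the one familiar from the proof of Beurling's theorem. For a single symbol, identities of this type are known. They appear for Schmidt pairs in the work of Adamyan, Arov and Krein \cite{AAK}, and as the unitarity relation in the factorization method of Janashia and Lagvilava \cite{JL}. Resolvents of squared Hankel operators applied to the constant function are also a tool of G\'erard and Grellier \cite{GG}. What we exploit is that the identity holds for infinitely many symbols at once.

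\section{A formula for Khrushchev's theorem on arbitrary sets} \label{formulasec}

\subsection{Continuous Cauchy transforms}

Let $c_0 = \sup_{x > 0} x^{-1}\log(1+x^2)$. We have $c_0 < 1$, since $1 + x^2 < e^x$ for $x > 0$ and the quotient tends to $0$ at both ends of the half-line.

\begin{prop} \label{general}
Let $f = \sum_{n \geq 1} f_n$ in $L^1$, where the $f_n$ are trigonometric polynomials. Let $t_n$ be positive numbers with $\sum_n t_n^{-2} < \infty$ and $\sum_n t_n\|f_n\|_1 < \infty$. Then the sequence $g_n = t_nf_n$ satisfies $\tau_0 \leq c_0\sum_n t_n\|f_n\|_1$. For the associated multiplier $u$ we have $C_{uf} \in \A$ and
\begin{equation} \label{tail}
\Big\| C_{uf} - \sum_{n \leq N} C_{uf_n} \Big\|_\infty^2 \leq \kappa \sum_{n > N} t_n^{-2}, \quad N \geq 0.
\end{equation}
\end{prop}

\begin{proof}
The bound for $\tau_0$ follows from $\log(1+\sum |g_n|^2) \leq \sum \log(1+|g_n|^2) \leq c_0\sum|g_n|$. Since $u$ is co-analytic, $C_{uf_n}$ is a polynomial of degree at most that of $f_n$. By \eqref{identity} and the continuity of the partial sums, $\sum_n t_n^2|C_{uf_n}|^2 \leq \kappa$ at every point of $\T$. Therefore
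\[ \Big( \sum_{n > N} |C_{uf_n}| \Big)^2 \leq \kappa \sum_{n > N} t_n^{-2} \quad \text{on } \T, \]
and $\sum_n C_{uf_n}$ converges in $\A$. The sum is $C_{uf}$, because $uf = \sum_n uf_n$ in $L^1$.
\end{proof}

Now let $E \subset \T$ be any measurable set with $m(E) > 0$, and let $c_k = \int_E \conj{\zeta}^k dm$. Choose integers $0 = d_0 < d_1 < d_2 < \ldots$ with
\[ \sum_{k \geq d_n} |c_k|^2 \leq 8^{-n}. \]
As $\sum_{k \geq 0}|c_k|^2 = (c^2 + c)/2$ with $c = m(E)$, each $d_n$ can be found from finitely many coefficients. For $1 \leq n \leq N$ let $H_{n,N}$ be the $d_N \times d_N$ matrix whose $(j,k)$ entry, $0 \leq j,k < d_N$, equals $c_{j+k}$ if $d_{n-1} \leq j+k < d_n$ and equals $0$ otherwise. Put
\[ M_N = I + \sum_{n=1}^N 4^n H_{n,N}^* H_{n,N}, \]
and let $M_N(\zeta)$ be the matrix $M_N$ with its top row replaced by $(1, \conj{\zeta}, \ldots, \conj{\zeta}^{\,d_N-1})$. (In this paragraph and the next proof, $c_0$ denotes the Fourier coefficient and not the constant above.)

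\begin{thm} \textbf{(A formula for continuous Cauchy transforms)} \label{formula}
The limit
\[ h(\zeta) = 1_E(\zeta) \lim_{N \to \infty} \frac{\det M_N(\zeta)}{\det M_N} \]
exists almost everywhere and in $L^2$, where the $N$th term has error at most $2^{(3-N)/2}$. We have $0 < |h| \leq 1$ almost everywhere on $E$, and $C_h$ is a non-zero function in $\A$. For every $N \geq 1$ it lies within uniform distance $2^{-N}$ of a polynomial of degree less than $d_N$.
\end{thm}

\begin{proof}
Apply Proposition \ref{general} with $f = P_+1_E$, $t_n = 2^n$ and $f_n = \sum_{d_{n-1} \leq k < d_n} c_k\zeta^k$. This is allowed since $\|f_n\|_2^2 \leq 8^{1-n}$. The operator $I + \sum_{n \leq N} \Gamma_{g_n}^*\Gamma_{g_n}$ has the matrix $M_N \oplus I$, so Cramer's rule gives $u_N(\zeta) = \det M_N(\zeta)/\det M_N$. Moreover,
\[ \tau_N \leq \sum_{n > N} 4^n\|f_n\|_2^2 \leq 2^{3-N}. \]
By \eqref{rate} the errors $\|u-u_N\|_2^2$ are summable, so $u_N \to u$ almost everywhere and $h = u1_E$. Since $u$ is co-analytic, $C_h = C_{uf}$, and the claims on continuity and approximation follow from \eqref{tail}.

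If $m(E) = 1$, then $C_h = \kappa \neq 0$. If $m(E) < 1$, then $C_h = 0$ would make $\conj{h}$ a non-zero function in $H^\infty$ which vanishes on a set of positive measure.
\end{proof}

\subsection{The best modulus of continuity}

For a closed set we can split the complement geometrically instead. Let $\omega : [0,2\pi] \to [0,1]$ be an increasing homeomorphism such that $\omega(s)/s$ is non-increasing. Let $\A_\omega$ consist of those $F \in \A$ for which $|F(z)-F(w)| \leq C\omega(|z-w|)$. We say that a closed set $E$ is an \textit{$\omega$-Carleson set} if its complementary arcs satisfy $\sum_k |A_k|\log(1/\omega(|A_k|)) < \infty$.

Let $d$ be the arc length distance to $E$, and define $\delta_n$ by $\omega(\delta_n) = 2^{-n}$, $n \geq 0$. Then $\delta_{n+1} \leq \delta_n/2$. Put $\eta_0 = 0$. For $n \geq 1$ let $\eta_n$ be the convolution of the indicator of $\{d > 3\delta_n/4\}$ with a standard smooth bump of radius $\delta_n/4$. Thus $\eta_n = 0$ where $d \leq \delta_n/2$, and $\eta_n = 1$ where $d \geq \delta_n$. The functions $\chi_n = \eta_n - \eta_{n-1}$ are non-negative, and
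\begin{equation} \label{partition}
\sum_{n \geq 1} \chi_n = 1_{\T \setminus E}, \qquad \{\chi_n \neq 0\} \subset \{\delta_{n+1} < d < \delta_{n-1}\}, \qquad \|\chi_n^{(r)}\|_\infty \leq C_r\delta_n^{-r}.
\end{equation}

\begin{thm} \label{modulus}
If $E$ is an $\omega$-Carleson set of positive measure, then the sequence $g_n = 16^n\chi_n$ satisfies $\tau_0 < \infty$, and for the associated multiplier $u$ the transform $C_{u1_E}$ is a non-zero function in $\A_\omega$. Conversely, if $h \in L^1$ and $C_h$ is a non-zero function in $\A_\omega$, then $\log|h|$ is integrable on some $\omega$-Carleson set of positive measure.
\end{thm}

The converse is included to show that the formula loses nothing. Its proof is Khrushchev's duality argument, applied to the following result of Bergqvist and Malman \cite[Theorem 1.3]{BM}, stated here for the gauge $s\log(e/\omega(s))$. If $0 \leq w \in L^1$ and $\int_K \log w\,dm = -\infty$ for all $\omega$-Carleson sets $K$ of positive measure, then there are analytic polynomials $p_N$ such that
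\begin{equation} \label{BMpoly}
\int_\T |p_N|w\,dm \to 0, \quad p_N \to 1 \text{ locally uniformly in } \D, \quad |p_N(z)|^2 \leq \frac{e}{\omega(1-|z|)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{modulus}]
Put $t_n = 16^n$. On $A_k$ we have $\omega(d) \geq \omega(|A_k|)d/|A_k|$, so $\log\omega(d)$ is integrable on $\T \setminus E$. By \eqref{partition}, $\sum_n |g_n|^2 \leq (2/\omega(d))^8$ on $\T \setminus E$, and the sum vanishes on $E$. Hence $\tau_0 < \infty$. We have
\[ C_{u1_E} = \kappa - \sum_n F_n, \qquad F_n = C_{u\chi_n}, \qquad \|F_n\|_\infty \leq 1/t_n, \]
and $C_{u1_E} \neq 0$ as in Theorem \ref{formula}.

To estimate derivatives, let $V_0(\zeta) = \zeta$. For $j \geq 1$ let $V_j$ be the polynomial whose coefficients vanish outside $(2^{j-1},2^{j+1})$, equal $1$ at $2^j$, and are linear on both sides of $2^j$. These kernels are bounded in $L^1$, and $F_n = F_n(0) + \sum_j V_j * F_n$ in $\D$. Fix $r \geq 1$. Jackson's theorem gives a trigonometric polynomial $p$ of degree at most $2^{j-1}$ with $\|\chi_n - p\|_\infty \leq C_r(2^j\delta_n)^{-2r}$. The function $up$ has no frequencies above $2^{j-1}$, so $V_j * F_n = V_j * (u(\chi_n - p))$. By Bernstein's inequality,
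\begin{equation} \label{derivative}
\|F_n^{(r)}\|_\infty \leq C_r \sum_{j \geq 0} 2^{jr}\min\big( t_n^{-1}, (2^j\delta_n)^{-2r} \big) \leq C_r'\,\delta_n^{-r}t_n^{-1/2}.
\end{equation}
With $r = 1$ we obtain
\[ |F_n(z)-F_n(w)| \leq C4^{-n}\min\Big( 1, \frac{|z-w|}{\delta_n} \Big) \leq C4^{-n}\frac{\omega(|z-w|)}{\omega(\delta_n)} = C2^{-n}\omega(|z-w|). \]
Summing over $n$ shows that $C_{u1_E} \in \A_\omega$.

For the converse, suppose that $F = C_h \in \A_\omega$ and that the conclusion fails. Take $p_N$ as in \eqref{BMpoly} with $w = |h|$. By Jackson's theorem $F = \sum_{n \geq 0} q_n$, where $q_n$ is an analytic polynomial of degree at most $2\pi/\delta_n$ and $\|q_n\|_\infty \leq C2^{-n}$. Put $r_n = 1 - \delta_n/(4\pi)$. Then $|q_n(\zeta/r_n)| \leq C2^{-n}$ and $|p_N(r_n\zeta)| \leq C2^{n/2}$ for $\zeta \in \T$. For $k \geq 0$,
\[ \int_\T \zeta^k p_N \conj{h}\,dm = \sum_n \int_\T \zeta^k p_N\conj{q_n}\,dm = \sum_n \int_\T (r_n\zeta)^k p_N(r_n\zeta)\conj{q_n(\zeta/r_n)}\,dm(\zeta). \]
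As $N \to \infty$ the left side tends to $0$. The $n$th term on the right is at most $C2^{-n/2}$ in modulus and tends to $\conj{\widehat{q_n}(k)}$. So $\widehat{F}(k) = 0$ for all $k$, and $F = 0$.
\end{proof}

If $E$ is a Beurling-Carleson set and $\omega(s) = s/2\pi$, then $\sum_n n\,m(\{\chi_n \neq 0\}) < \infty$. We may then take $t_n = 16^{n\lambda_n}$, with $\lambda_n \to \infty$ so slowly that $\tau_0$ stays finite. By \eqref{derivative} all derivatives of $C_{u1_E}$ belong to $\A$, so the construction also covers the smooth case of \cite{LM}.

\section{Functions with prescribed modulus} \label{modsec}

All functions in this section are scalar. We first record two consequences of Proposition \ref{general}.

\begin{lemma} \label{quant}
Let $f \in L^1$.
\begin{enumerate}[(i)]
\item For $\lambda > 0$ there is $\phi \in H^\infty$ such that $\|\phi\|_\infty \leq 1$, $C_{\conj{\phi}f} \in \A$, $\|C_{\conj{\phi}f}\|_\infty < \lambda$ and $\|1-\phi\|_2^2 \leq \|f\|_1/\lambda$. If $f \neq 0$, we may also require $\phi(0) > \exp(-\|f\|_1/2\lambda)$.
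\item There are $\psi_N \in H^\infty$ such that $\|\psi_N\|_\infty \leq 1$, $\psi_N \to 1$ in $L^2$, and the Cauchy transforms of $\conj{\zeta^N\psi_N}f$ belong to $\A$ and tend to $0$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f = 0$, take $\phi = 1$. Otherwise, with the constant $c_0 < 1$ of Proposition \ref{general}, choose $t_1$ so that $1 < \lambda t_1 < 1/c_0$, and then $t_2, t_3, \ldots$ so that $\sum_{n \geq 1} t_n^{-2} < \lambda^2$. Let the partial sums $f_1 + \ldots + f_n$ be Fej\'er means of $f$. Then $\|f_1\|_1 \leq \|f\|_1$, and if the orders of the means are large enough we get $c_0\sum_n t_n\|f_n\|_1 < \|f\|_1/\lambda$. The function $\phi = \conj{u}/\sqrt{\kappa}$ has the required properties, since $\phi(0) = \sqrt{\kappa} \geq e^{-\tau_0/2}$ and $\|1-\phi\|_2^2 \leq 2(1-\phi(0)) \leq \tau_0$.

(ii) Let $p_N$ be the Fej\'er mean of $f$ of degree less than $N$, and put $g = \conj{\zeta}^N(f-p_N)$. For every $\psi \in H^\infty$ the functions $\conj{\zeta^N\psi}f$ and $\conj{\psi}g$ have the same Cauchy transform. Apply (i) to $g$ with $\lambda = \|f-p_N\|_1^{1/2} + 1/N$.
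\end{proof}

\subsection{Division by a Blaschke product}

We now raise the modulus of $\phi$ to $1$ by adding high frequency terms. This device comes from the construction of inner functions in the ball \cite{Al82}. We organize it as a category argument, so the resulting Blaschke product is not given by a formula. Blaschke products may be finite, and may include a unimodular constant factor.

\begin{thm} \textbf{(A factorization theorem)} \label{blaschke}
For every $f \in L^1$ and $\lambda > 0$ there is a Blaschke product $B$, with zeros $a_k$, such that $C_{\conj{B}f} \in \A$, $\|C_{\conj{B}f}\|_\infty \leq \lambda$ and
\[ \sum_k (1-|a_k|) \leq \log\frac{1}{|B(0)|} \leq \frac{\|f\|_1}{2\lambda}. \]
\end{thm}

\begin{proof}
Assume $f \neq 0$. Let $\Sc$ be the set of $\phi \in H^\infty$ with $\|\phi\|_\infty \leq 1$ and $C_{\conj{\phi}f} \in \A$, with the metric given by the norm
\[ \|\phi\|_* = \max_{|z| \leq 1/2}|\phi(z)| + \|C_{\conj{\phi}f}\|_\infty. \]
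A Cauchy sequence $\phi_j$ in $\Sc$ converges locally uniformly and weak-star to some $\phi$ in the unit ball of $H^\infty$. Then $C_{\conj{\phi_j}f} \to C_{\conj{\phi}f}$ pointwise in $\D$, and hence in $\A$. So $\Sc$ is complete. By Lemma \ref{quant}(i), the conditions $\|C_{\conj{\phi}f}\|_\infty < \lambda$ and $|\phi(0)| > \exp(-\|f\|_1/2\lambda)$ define a non-empty open subset of $\Sc$. It therefore suffices to show that Blaschke products are dense in $\Sc$.

\textit{Step 1.} Let $O \subset \Sc$ be open and non-empty. We claim that $s = \sup_{\phi \in O}\|\phi\|_2$ equals $1$. Since $r\phi \to \phi$ in $\Sc$ as $r \to 1$, we may compute $s$ over those $\phi \in O$ with $\|\phi\|_\infty < 1$. For such $\phi$, let $q$ be the outer function with $|q| = 1-|\phi|$ on $\T$. Apply Lemma \ref{quant}(ii) to $\conj{q}f$ and put $\phi_N = \phi + z^N\psi_Nq$. Then $\phi_N \in \Sc$ and $\phi_N \to \phi$ in $\Sc$. As $z^N\psi_Nq \to 0$ weakly in $L^2$,
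\begin{equation} \label{gain}
s^2 \geq \lim_{N \to \infty}\|\phi_N\|_2^2 = \|\phi\|_2^2 + \|q\|_2^2 \geq \|\phi\|_2^2 + (1-\|\phi\|_2)^2.
\end{equation}
Letting $\|\phi\|_2 \to s$ gives $s = 1$.

\textit{Step 2.} For $\epsilon > 0$ let $O_\epsilon$ be the set of $\phi \in \Sc$ with $\int\log|\phi(r\zeta)|\,dm(\zeta) > -\epsilon$ for some $r < 1$. These means increase with $r$, so we can take $r$ such that $\phi$ has no zeros on $|z| = r$. It follows that $O_\epsilon$ is open.

To see that it is dense, fix $\phi_0 \in \Sc$ and $\delta > 0$. By Lemma \ref{quant}(i) there is $\psi \in \Sc$ with $\log|\psi(0)| > -\epsilon/3$. Choose $\eta \in (0,1)$ so small that $\log(1-\eta) > -\epsilon/3$ and $\eta(\|\phi_0\|_* + \delta + \|\psi\|_*) < \delta$. By Step 1 there are $\phi \in \Sc$ and $r < 1$ with
\[ \|\phi-\phi_0\|_* < \delta, \qquad \int_\T (1-|\phi(r\zeta)|^2)\,dm(\zeta) < \eta\epsilon/3. \]
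For $\xi \in \T$ the function $\phi_\xi = (1-\eta)\phi + \eta\xi\psi$ lies in $\Sc$, within $2\delta$ of $\phi_0$. Jensen's formula gives, at each point of $\D$,
\begin{align*}
\int_\T \log|\phi_\xi|\,dm(\xi) &= \log\max\big( (1-\eta)|\phi|, \eta|\psi| \big) \\
&\geq \log(1-\eta) + \log|\psi| + \log\max(|\phi|,\eta) \\
&\geq \log(1-\eta) + \log|\psi| - (1-|\phi|^2)/\eta.
\end{align*}
The mean of the last expression over $|z| = r$ exceeds $-\epsilon$. Hence $\phi_\xi \in O_\epsilon$ for some $\xi$.

By Baire's theorem $\bigcap_k O_{1/k}$ is dense in $\Sc$. Its elements are bounded by $1$ and their logarithmic means tend to $0$, so they are Blaschke products \cite[Theorem II.2.4]{Ga}.
\end{proof}

Applying the theorem to $\conj{f}$, we see that for every $f \in L^p$, $1 \leq p \leq \infty$, there is a Blaschke product $B$ with
\[ Bf \in H^p + \conj{\A}. \]
Axler's theorem \cite{Ax} is the case $p = \infty$ with the larger space $C(\T)$ in place of $\conj{\A}$.

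The estimate for the zeros has the right order. Let $\lambda \geq 1$ and let $f$ be the Poisson kernel of the point $x = 1 - 1/(2\lambda)$. Then $\|f\|_1 = 1$ and $C_{\conj{B}f}(z) = \conj{B(x)}/(1-xz)$. So $\|C_{\conj{B}f}\|_\infty \leq \lambda$ forces
\[ \frac34 \leq 1-|B(x)|^2 \leq \sum_k \frac{(1-|a_k|^2)(1-x^2)}{|1-\conj{a_k}x|^2} \leq 8\lambda\sum_k (1-|a_k|). \]

\subsection{Correction of the argument}

The next result is of Menshov type. The closest ones we know are those of Kislyakov \cite{Ki79, Ki94}, which produce a continuous function with uniformly convergent Fourier series, and our iteration is of the kind used for such theorems. Here the modulus of an arbitrary integrable function is kept, so the corrected function itself is in general discontinuous.

\begin{thm} \textbf{(A correction theorem)} \label{correction}
For every $f \in L^1$ and $\epsilon > 0$ there is a function $h$ with $|h| = |f|$ almost everywhere and $m(\{h \neq f\}) \leq \epsilon$, such that $C_h \in \A$ and $\|C_h\|_\infty \leq 400\|f\|_1/\epsilon$.
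\end{thm}

\begin{proof}
Assume $f \neq 0$, and put $\lambda = 100\|f\|_1/\epsilon$ and $r_k = 1-2^{-k}$. Starting with $v_0 = 0$ and $G_0 = \T$, we construct functions $v_k$ and decreasing sets $G_k$ with
\[ |v_k| \leq 1 \text{ on } \T, \qquad |v_k-r_k| \leq 2^{-k-2} \text{ on } G_k. \]
Given $v_k$ and $G_k$, let $e_k = (r_{k+1}-v_k)1_{G_k}$, so that $|e_k| \leq 3\cdot2^{-k-2}$. Let $\phi_k$ be given by Lemma \ref{quant}(i) for the function $e_kf$ and the number $2^{-k/2}\lambda$. Put
\[ v_{k+1} = v_k + \conj{\phi_k}e_k, \qquad G_{k+1} = G_k \cap \{|1-\phi_k| \leq 1/6\}. \]
Outside $G_k$ nothing changes, and on $G_k$ we have $|v_{k+1}| \leq r_k + 4\cdot2^{-k-2} = 1$. On $G_{k+1}$ we have $|v_{k+1}-r_{k+1}| = |1-\phi_k||e_k| \leq 2^{-k-3}$. By Chebyshev's inequality,
\[ m(G_k \setminus G_{k+1}) \leq 36\|1-\phi_k\|_2^2 \leq 27\cdot2^{-k/2}\|f\|_1/\lambda. \]
Hence $G = \bigcap_k G_k$ satisfies $m(\T \setminus G) \leq \epsilon$. The uniform limit $v_\infty$ of the $v_k$ belongs to
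\[ \Sc' = \{ v \in L^\infty : |v| \leq 1, \ v = 1 \text{ on } G, \ C_{vf} \in \A \}, \]
and $\|C_{v_\infty f}\|_\infty \leq \sum_{k \geq 0} 2^{-k/2}\lambda < 4\lambda$.

As in the previous proof, $\Sc'$ is complete in the norm $\sum_{k \in \mathbb{Z}}2^{-|k|}|\widehat{v}(k)| + \|C_{vf}\|_\infty$. Given $v \in \Sc'$, apply Lemma \ref{quant}(ii) to $(1-|v|)f$. The functions $v + \conj{\zeta^N\psi_N}(1-|v|)$ lie in $\Sc'$ and converge to $v$ there. The computation \eqref{gain} shows that $\sup\|v\|_2 = 1$ on each non-empty open subset of $\Sc'$. So the sets $\{\|v\|_2 > 1-1/k\}$ are dense. They are open, because the $L^2$-norm is weakly lower semicontinuous. By Baire's theorem there is a unimodular $v \in \Sc'$ with $\|C_{vf}\|_\infty < 4\lambda$, and we take $h = vf$.
\end{proof}

In particular, the function in Khrushchev's theorem can be chosen unimodular on $E$, and equal to $1$ on all of $E$ except a set of arbitrarily small measure.

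\section{Density of continuous functions in backward shift invariant spaces} \label{densitysec}

\subsection{Some background on the spaces}

Let $LF(z) = (F(z)-F(0))/z$ be the backward shift. We again allow functions with values in a separable Hilbert space $Y$, and $\A$ then denotes the $Y$-valued disk algebra.

\begin{definition}
A reflexive Banach space $X$ of analytic functions in $\D$ is \textit{admissible} if the map $F \mapsto F(0)$ is bounded, $LX \subset X$, and there is a constant $M$ such that $\|p(L)F\|_X \leq M\|p\|_\infty\|F\|_X$ for all analytic polynomials $p$ and all $F \in X$.
\end{definition}

By von Neumann's inequality, every reproducing kernel Hilbert space of analytic functions on which $L$ is a contraction is admissible with $M = 1$. This includes all spaces $K_\theta$ and $\hb$ (see \cite{Sa}) and all spaces of \cite{AM19}. The spaces $H^p$, $1 < p < \infty$, are admissible by the theorem of M. Riesz. So is every closed $L$-invariant subspace of an admissible space.

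Co-analytic Toeplitz operators were used for approximation in $\hb$ in \cite{EFKMR}. The next lemma shows that they can be used in any admissible space.

\begin{lemma} \label{toeplitz}
Let $X$ be admissible, and let $f \in L^1$ satisfy $C_f \in X$. Then for $v \in \conj{H^\infty}$ we have $C_{vf} \in X$ and $\|C_{vf}\|_X \leq M\|v\|_\infty\|C_f\|_X$. If $v_j \in \conj{H^\infty}$ are uniformly bounded and $v_j \to 0$ in $L^2$, then $\|C_{v_jf}\|_X \to 0$.
\end{lemma}

\begin{proof}
The Taylor coefficients $F \mapsto (L^kF)(0)$ are bounded maps on $X$. By reflexivity, a bounded sequence in $X$ whose coefficients converge is weakly convergent to the function with the limiting coefficients. If $v = p(\conj{\zeta})$ for a polynomial $p$, then $C_{vf} = p(L)C_f$. Approximating a general $v$ by its Fej\'er means gives the first claim. It also follows that $C_{w_jf} \to C_{wf}$ weakly in $X$ whenever $w_j \in \conj{H^\infty}$ are uniformly bounded and $w_j \to w$ in $L^2$.

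For the second claim we may pass to a subsequence and assume that $S = \sum_j|v_j| \in L^2$. Let $W_k$ be the outer function with modulus $\min(1,k/S)$ and $W_k(0) > 0$. Then $W_k(0) \to 1$, so $W_k \to 1$ in $L^2$. For fixed $k$, every subseries of $\sum_j\conj{W_k}v_j$ converges in $L^2$ and has partial sums bounded by $k$. Hence every subseries of $\sum_jC_{\conj{W_k}v_jf}$ converges weakly in $X$. By the Orlicz-Pettis theorem the series converges in norm, so its terms tend to $0$ in $X$.

Given $\epsilon > 0$, Mazur's theorem provides a convex combination $W$ of the $W_k$ with $\|C_{(1-\conj{W})f}\|_X < \epsilon$. By the first claim, applied to $(1-\conj{W})f$,
\[ \|C_{v_jf}\|_X \leq \|C_{\conj{W}v_jf}\|_X + M\|v_j\|_\infty\epsilon. \]
Let $j \to \infty$ and then $\epsilon \to 0$.
\end{proof}

\subsection{The density theorem}

Let $F = C_f$ with $f \in L^1$. For instance, $F$ may be any function in $H^2$, with $f = F$. Write $f = \sum_nf_n$, where the $f_n$ are trigonometric polynomials with $\sum_n2^n\|f_n\|_1 < \infty$. Differences of suitable Fej\'er means will do. For $t > 0$ define
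\begin{equation} \label{approximants}
u^{(t)} = \lim_{N \to \infty}\Big( I + t^2\sum_{n \leq N}4^n\,\Gamma_{f_n}^*\Gamma_{f_n} \Big)^{-1}1, \qquad F_t = C_{u^{(t)}f}.
\end{equation}
As in Theorem \ref{formula}, each term of the limit is a quotient of two finite determinants. No space $X$ enters the definition.

\begin{thm} \textbf{(Universal approximation by continuous functions)} \label{density}
\begin{enumerate}[(i)]
\item The functions $F_t$ belong to $\A$, and $\|F_t\|_\infty \leq 1/t$. If $X$ is any admissible space containing $F$, then $F_t \in X$, $\|F_t\|_X \leq M\|F\|_X$, and
\[ \lim_{t \to 0}\|F_t-F\|_X = 0. \]
\item If $F$ is bounded and $\epsilon > 0$, then there are explicit functions $\widetilde{F}_t \in \A$, depending only on $F$ and $\epsilon$, with $\|\widetilde{F}_t\|_\infty \leq (1+\epsilon)\|F\|_\infty$. They belong to every admissible space containing $F$, and converge to $F$ in its norm as $t \to 0$.
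\end{enumerate}
\end{thm}

\begin{proof}
(i) Proposition \ref{general} with $t_n = 2^nt$ shows that $F_t \in \A$ and $\|F_t\|_\infty \leq 1/t$. We have $|u^{(t)}| \leq 1$, and \eqref{rate} with $N = 0$ gives $\|u^{(t)}-1\|_2^2 \leq t\sum_n2^n\|f_n\|_1$. The remaining claims follow from Lemma \ref{toeplitz}.

(ii) We may assume that $\|F\|_\infty = 1$ and $f = F$. Choose $R > 0$ with $2+R^2 \leq (1+\epsilon)^2R^2$. Let $V$ be the outer function with $|V|^2 = 1 + R^2(1-|F|^2)$ on $\T$, multiplied by a unit vector of $Y$. We put two more symbols in front of those in \eqref{approximants}:
\[ g_1 = RF, \qquad g_2 = V, \qquad g_{n+2} = 2^ntf_n, \quad n \geq 1. \]
Since $g_1$ and $g_2$ are analytic and $|g_1|^2 + |g_2|^2 = 1+R^2$, we have
\[ \sum_{n=1}^2\ip{\Gamma_{g_n}v}{\Gamma_{g_n}1} = \sum_{n=1}^2\ip{vg_n}{g_n} = (1+R^2)\ip{v}{1}, \quad v \in \conj{H^2}. \]
So in Lemma \ref{main} the function $u_2$ is the constant $\kappa_2 = 1/(2+R^2)$. Let $u$ be the associated multiplier, and put $w_t = (2+R^2)u$ and $\widetilde{F}_t = C_{w_tF}$. By \eqref{identity} we still have $\sum_n4^nt^2|C_{uf_n}|^2 \leq \kappa$, so $\widetilde{F}_t \in \A$ as in Proposition \ref{general}. By \eqref{identity} and the inequality $\kappa \leq \kappa_2$,
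\[ |w_t|^2 + R^2|\widetilde{F}_t|^2 \leq 2+R^2 \quad \text{almost everywhere on } \T. \]
Thus $\|\widetilde{F}_t\|_\infty \leq 1+\epsilon$, and the $w_t$ are uniformly bounded. Since $\tau_2 \leq t\sum_n2^n\|f_n\|_1$, the estimate \eqref{rate} with $N = 2$ shows that $w_t \to 1$ in $L^2$. Lemma \ref{toeplitz} completes the proof.
\end{proof}

\begin{cor} \label{closure}
Let $X$ be an admissible space of scalar functions. The closure of $\A \cap X$ in $X$ equals $X \cap \{C_f : f \in L^1\}$. In particular, $\A \cap X$ is dense in $X$ if $X \subset H^1$. Moreover, every bounded $F \in X$ is a limit in $X$ of functions in $\A \cap X$ of supremum norm at most $\|F\|_\infty$.
\end{cor}

\begin{proof}
One inclusion is part (i) of the theorem. The last claim follows from part (ii), on dividing by $1+\epsilon$ and letting $\epsilon \to 0$.

For the other inclusion, write an element of the closure as $\sum_jF_j$ with $F_j \in \A \cap X$ and $\sum_j\|F_j\|_X < \infty$. We have $|(p(L)F_j)(0)| \leq C\|p\|_\infty\|F_j\|_X$. By the Hahn-Banach theorem there is a measure $\mu_j$ of norm at most $C\|F_j\|_X$ with $\widehat{\mu_j}(k) = \widehat{F_j}(k)$ for $k \geq 0$. The theorem of F. and M. Riesz, applied to $\mu_j - F_j\,dm$, shows that $\mu_j$ is absolutely continuous. So $\sum_j\mu_j = f\,dm$ with $f \in L^1$, and $\sum_jF_j = C_f$.
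\end{proof}

For $X = K_\theta$ we obtain an isometric form of Aleksandrov's theorem: the unit ball of $K_\theta \cap \A$ is weak-star dense in the unit ball of $K_\theta \cap H^\infty$.

The case $Y = \ell^2$ applies to a question raised after Corollary 1.2 of \cite{AM19}. There, a forward shift invariant subspace $\mathcal{M}$ is represented isometrically as the set of sums $\sum_i\varphi_ia_i$. The $\varphi_i$ form an orthonormal basis of $\mathcal{M} \ominus z\mathcal{M}$, and $(a_i)_i$ ranges over a Hilbert space of vector-valued $H^2$ functions on which $L$ is a contraction. For a finite basis, Aleman and Malman deduce that the sums with $a_i \in \A$ are dense in $\mathcal{M}$, and they ask about an infinite basis. By Theorem \ref{density}, the series $\sum_i\varphi_ia_i \in \mathcal{M}$ for which $(a_i)_i$ is a continuous $\ell^2$-valued function on the closed disk are always dense in $\mathcal{M}$.

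\subsection{Two limitations}

The map $F \mapsto F_t$ is not linear, and this cannot be avoided. Suppose that $T : H^2 \to \A$ is bounded and linear, and maps each model space into itself. Every Cauchy kernel spans a model space, so it is an eigenvector of $T$. Hence the adjoint of $T$ on $H^2$ is a multiplication operator. But $\sum_k|(Tz^k)(\zeta)|^2 \leq \|T\|^2$ for all $\zeta \in \T$, so $T$ is a Hilbert-Schmidt operator on $H^2$. A compact multiplication operator on $H^2$ is zero, and so $T = 0$.

Reflexivity cannot be omitted either. Let $\theta$ be a singular inner function whose measure has support $\T$, and suppose that $\phi \in \A$ and $a = C_{\conj{\phi}\theta} \in \A$. Then $\phi = \theta(\conj{a}+k)$ on $\T$ for some $k \in H^\infty$. Taking Poisson integrals and using the continuity of $a$, we get $|\phi(z)| \leq C|\theta(z)| + o(1)$ as $|z| \to 1$. The function $\theta$ has radial limit $0$ on a dense set, so $\phi = 0$. Thus the Banach space $X = \{C_{\conj{\phi}\theta} : \phi \in \A\} \subset H^2$, with the norm $\|\phi\|_\infty$, has all properties of an admissible space except reflexivity, and $\A \cap X = \{0\}$. The same example shows that the multipliers constructed in this article cannot in general be continuous.

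\begin{thebibliography}{99}

\bibitem{AAK} V. M. Adamyan, D. Z. Arov and M. G. Krein, \textit{Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur-Takagi problem}, Mat. Sb. 86 (1971), 34--75.

\bibitem{Al81} A. B. Aleksandrov, \textit{Invariant subspaces of shift operators. An axiomatic approach}, Zap. Nauchn. Sem. LOMI 113 (1981), 7--26.

\bibitem{Al82} A. B. Aleksandrov, \textit{The existence of inner functions in the ball}, Mat. Sb. 118 (1982), 147--163.

\bibitem{AM17} A. Aleman and B. Malman, \textit{Density of disc algebra functions in de Branges-Rovnyak spaces}, C. R. Math. Acad. Sci. Paris 355 (2017); arXiv:1704.01839.

\bibitem{AM19} A. Aleman and B. Malman, \textit{Hilbert spaces of analytic functions with a contractive backward shift}, J. Funct. Anal. 277 (2019); arXiv:1805.11842.

\bibitem{Ax} S. Axler, \textit{Factorization of $L^\infty$ functions}, Ann. of Math. 106 (1977), 567--572.

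\bibitem{BM} L. Bergqvist and B. Malman, \textit{Distributing mass under a pointwise bound and an application to weighted polynomial approximation}, arXiv:2408.05222.

\bibitem{EFKMR} O. El-Fallah, E. Fricain, K. Kellay, J. Mashreghi and T. Ransford, \textit{Constructive approximation in de Branges-Rovnyak spaces}, Constr. Approx. 44 (2016), 269--281.

\bibitem{Ga} J. B. Garnett, \textit{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GG} P. G\'erard and S. Grellier, \textit{Invariant tori for the cubic Szeg\H{o} equation}, Invent. Math. 187 (2012); arXiv:1011.5479.

\bibitem{JL} G. Janashia and E. Lagvilava, \textit{A method of approximate factorization of positive definite matrix functions}, Studia Math. 137 (1999), 93--100.

\bibitem{Kh} S. V. Khrushchev, \textit{The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals}, Trudy Mat. Inst. Steklov 130 (1978), 124--195.

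\bibitem{Ki79} S. V. Kislyakov, \textit{Quantitative aspect of correction theorems}, Zap. Nauchn. Sem. LOMI 92 (1979), 182--191.

\bibitem{Ki94} S. V. Kislyakov, \textit{Quantitative aspect of correction theorems. II}, Zap. Nauchn. Sem. POMI 217 (1994), 83--91.

\bibitem{LM} A. Limani and B. Malman, \textit{Constructions of some families of smooth Cauchy transforms}, arXiv:2111.14112.

\bibitem{LMmodel} A. Limani and B. Malman, \textit{On model spaces and density of functions smooth on the boundary}, arXiv:2101.01746.

\bibitem{LMabs} A. Limani and B. Malman, \textit{An abstract approach to approximations in spaces of pseudocontinuable functions}, arXiv:2106.09828.

\bibitem{MPR} J. Mashreghi, P.-O. Paris\'e and T. Ransford, \textit{Power-series summability methods in de Branges-Rovnyak spaces}, arXiv:2103.06631.

\bibitem{Sa} D. Sarason, \textit{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, 1994.

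\bibitem{Wo} T. Wolff, \textit{Two algebras of bounded functions}, Duke Math. J. 49 (1982), 321--328.

\end{thebibliography}

\end{document}
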